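# Random Weighting and the Optimality of the Logistic Measure: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the elements $1,\dots,n$ independent random weights with distribution $\mu$, and let $\Gamma(X,\mu)$ be the expected weight of the heaviest member of a family $X$ of $k$-subsets. Barvinok and Samorodnitsky proved that for the logistic distribution $\mu_0$ this is an upper bound for $\ln|X|$, that the bound is asymptotically tight as $k^{-1}\ln|X|$ grows, and that $\mu_0$ is optimal among the distributions that give an upper bound. We present a short and elementary proof. Optimality was originally derived from order statistics and large deviations. Here it follows from the binomial theorem, and in a stronger form: if $\Gamma(\cdot,\mu)$ bounds $\ln|\cdot|$ from above, then $\Gamma(X,\mu)\ge\Gamma(X,\mu_0)$ for each individual $X$. The same lemmas give a short proof that products of two Hamming spheres asymptotically minimize $\Gamma(X,\mu)$ among families of a given size.

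## 1. Introduction

Consider a non-empty family $X$ of subsets of $\{1,\dots,n\}$, or, equivalently, a non-empty set of vertices of the Boolean cube $\{0,1\}^n$. Assign to the elements independent weights $\gamma_1,\dots,\gamma_n$ with a common distribution $\mu$, and put

$$w(X)=\max_{x\in X}\sum_{i\in x}\gamma_i\qquad\text{and}\qquad \Gamma(X,\mu)=\mathbf E\,w(X).$$

We write $\Gamma(X)$ when $\mu$ is fixed. Throughout, a *measure* is a Borel probability measure on $\mathbb R$ with a finite first moment and mean $0$. In particular, $\Gamma(X)=0$ when $|X|=1$. The symmetric measures of finite variance treated in [BS07] are a special case.

For families such as the perfect matchings of a graph or the bases of a matroid, $w(X)$ is computable in polynomial time, while $|X|$ is hard to find. Following [B97] and [BS01], Barvinok and Samorodnitsky [BS07] therefore studied the following question.

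**(1.1) Problem.** Which weights make $\Gamma(X,\mu)$ the most accurate substitute for $\ln|X|$?

### (1.2) The logistic measure

Their answer is the *logistic measure* $\mu_0$, with cumulative distribution function $F(s)=1/(1+e^{-s})$. The theorem consists of an upper bound for $\ln|X|$, a lower bound, and the assertion that $\mu_0$ is optimal. We state all three in Section 2.

An upper bound $\ln|X|\le \text{const}\cdot\Gamma(X)$ was first obtained by Talagrand [T94], for symmetric exponential weights. The sharp inequality $\ln|X|\le\Gamma(X,\mu_0)$ is deduced in [BS07] from an inductive estimate for general measures. Hazan and Jaakkola [HJ12] found a shorter proof from the max-stability of the Gumbel distribution. The passage from Gumbel to logistic weights is spelled out in [SB16]. We use the same mechanism, in the recursive form that appears in [H+16], with one elementary integral in place of the Gumbel variables.

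For the lower bound, [BS07] applies a large deviation inequality and the law of large numbers to Cartesian powers of $X$. We use instead the standard exponential moment bound for a maximum, often called Massart's lemma [M00]. See [HJ12] and [KSE18] for its relatives in counting problems. We claim no new idea in either of the two bounds.

### (1.3) Optimality

The main simplification concerns optimality, for which the only earlier proof we know is the original one. It has four steps.

1. Asymptotics of sums of order statistics, applied to Hamming spheres, show that a competing measure $\mu$ satisfies $\mathbf E\max\{\gamma-a,0\}\ge\ln(1+e^{-a})$ for $a\ge0$.
2. Two integrations by parts convert this into a comparison of moment generating functions.
3. Cramér's theorem and a construction of extremal families identify the best lower bound for $\ln|X|$ that each measure provides.
4. A truncation argument handles measures without exponential moments.

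We keep the inequality of the first step and the idea of testing on Hamming spheres. However, we obtain the inequality by summing over all radii with the binomial theorem. The other three steps are then unnecessary, because the inequality already compares $\Gamma(X,\mu)$ with $\Gamma(X,\mu_0)$ for each $X$. The argument needs no symmetry, continuity or higher moments of $\mu$.

### (1.4) Isoperimetric inequalities

It is also shown in [BS07] that, for any fixed $\mu$, a product of two Hamming spheres asymptotically minimizes $\Gamma$ among families of a given exponential size. In Section 5 we derive this from two of our lemmas and a convex hull in the plane. The proof of the main theorem, in Sections 3 and 4, does not depend on that section.

## 2. The Logistic Measure: Results

The first statement contains Theorem 3.1 of [BS07].

**(2.1) Theorem.**

1. *Every non-empty family $X$ of subsets of $\{1,\dots,n\}$ satisfies*
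$$\ln|X|\le\Gamma(X,\mu_0).$$

2. *For $t\ge0$, define*
$$h(t)=\sup_{0\le\delta<1}\Bigl(\delta t+\ln\frac{\sin\pi\delta}{\pi\delta}\Bigr),$$
*where the ratio is read as $1$ at $\delta=0$. The function $h$ is convex and strictly increasing, $h(0)=0$, and $t-\ln t-1\le h(t)\le t$ for $t\ge1$. Every non-empty family $X$ of $k$-subsets, $k\ge1$, satisfies*
$$h\bigl(k^{-1}\Gamma(X,\mu_0)\bigr)\le k^{-1}\ln|X|.$$

Asymptotic tightness follows at once, as in Corollary 3.2 of [BS07].

**(2.2) Corollary.** *For $\alpha>1$, put $\beta(\alpha)=h(\ln\alpha)/\ln\alpha$. Then $\beta(\alpha)>0$, and $\beta(\alpha)\to1$ as $\alpha\to+\infty$. If $X$ is a family of $k$-subsets with $|X|\ge\alpha^k$, then*
$$\beta(\alpha)\,\Gamma(X,\mu_0)\le\ln|X|\le\Gamma(X,\mu_0).$$

*Proof.* By Part (1), the number $t=k^{-1}\Gamma(X,\mu_0)$ is at least $\ln\alpha$. Since $h$ is convex and $h(0)=0$, we have $h(t)\ge\beta(\alpha)t$. All the claims now follow from Part (2). ∎

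Let $\mathcal M$ consist of the measures $\mu$ such that $\ln|X|\le\Gamma(X,\mu)$ for all $1\le k\le n$ and all non-empty families $X$ of $k$-subsets of $\{1,\dots,n\}$. By Theorem 2.1, $\mu_0\in\mathcal M$. For $t>0$, let

$$c(t,\mu)=\inf\bigl\{k^{-1}\ln|X|:\ k^{-1}\Gamma(X,\mu)\ge t\bigr\},$$

where $n$, $k$ and $X$ vary over the same range. This is the best lower bound for $k^{-1}\ln|X|$ that one can infer from knowing that $k^{-1}\Gamma(X,\mu)\ge t$.

**(2.3) Theorem.** *Let $\mu\in\mathcal M$. Then*

1. *$\Gamma(X,\mu)\ge\Gamma(X,\mu_0)$ for every non-empty family $X$ of subsets of $\{1,\dots,n\}$;*
2. *$c(t,\mu)\le c(t,\mu_0)$ for every $t>0$.*

Part (2) is Theorem 3.3 of [BS07]. Part (1) is stronger. It says that no measure in $\mathcal M$ improves on the logistic upper bound, even for a single family.

## 3. General Estimates

### (3.1) Preliminaries

Write $s^+=\max\{s,0\}$. For a random variable $\gamma$ with distribution $\mu$ and for $a\in\mathbb R$, let

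$$T(a,\mu)=\mathbf E(\gamma-a)^+=\int_a^{+\infty}\mathbf P(\gamma>s)\,ds.$$

For real numbers $A$ and $B$ we then have

$$\mathbf E\max\{A,\ B+\gamma\}=A+T(A-B,\mu).\tag{3.1.1}$$

An element $i$ splits a family $X$ into two families of subsets of the remaining elements:

$$X_0=\{x\in X:\ i\notin x\}\qquad\text{and}\qquad X_1=\{x\setminus\{i\}:\ i\in x\in X\}.$$

Clearly $|X|=|X_0|+|X_1|$. Call $i$ *separating* if $X_0$ and $X_1$ are both non-empty. A separating element exists whenever $|X|>1$. For such an element,

$$w(X)=\max\{w(X_0),\ w(X_1)+\gamma_i\},\tag{3.1.2}$$

and neither $w(X_0)$ nor $w(X_1)$ involves $\gamma_i$.

**(3.2) Lemma.** *For a separating element,*
$$\Gamma(X)\ge\mathbf E\max\{\Gamma(X_0),\ \Gamma(X_1)+\gamma\}.$$

*Proof.* Fix $\gamma_i$ and average (3.1.2) over the other weights. The expectation of a maximum is at least the maximum of the expectations. Now average over $\gamma_i$. ∎

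**(3.3) Lemma.** *If $T(a,\mu)\ge T(a,\nu)$ for all $a\in\mathbb R$, then $\Gamma(X,\mu)\ge\Gamma(X,\nu)$ for every non-empty $X$.*

*Proof.* Change the distributions of the independent weights from $\nu$ to $\mu$, one weight at a time. When changing $\gamma_i$, condition on all the others. If $i$ is separating, then by (3.1.1) and (3.1.2) the conditional expectation of $w(X)$ does not decrease. Otherwise $w(X)$ equals $w(X_0)$ or $w(X_1)+\gamma_i$. In that case the conditional expectation is unchanged, since both measures have mean $0$. ∎

**(3.4) Lemma.** *For a non-empty family $X$ of $k$-subsets of $\{1,\dots,n\}$ and any $a\in\mathbb R$,*
$$\Gamma(X,\mu)\le ka+nT(a,\mu).$$

*Proof.* For each $x\in X$,
$$\sum_{i\in x}\gamma_i=ka+\sum_{i\in x}(\gamma_i-a)\le ka+\sum_{i=1}^n(\gamma_i-a)^+.$$
Take the maximum over $x$ and then the expectation. ∎

**(3.5) Remark.** These three devices are known. Lemma 3.2 is the inequality of Remark 4.7.1 in [BS07]. Lemma 3.3 is a case of the fact that the convex order is preserved under products of measures, see Chapter 3 of [SS07]. The threshold argument of Lemma 3.4 goes back at least to Lai and Robbins [LR76] and to Meilijson and Nádas [MN79].

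## 4. The Logistic Measure: Proofs

For the logistic measure,

$$T(a,\mu_0)=\int_a^{+\infty}\frac{ds}{1+e^{s}}=\ln(1+e^{-a}),$$

so (3.1.1) becomes

$$\mathbf E\max\{A,\ B+\gamma\}=\ln\bigl(e^A+e^B\bigr).$$

*Proof of Theorem 2.1.* We prove Part (1) by induction on $|X|$. If $|X|=1$, both sides vanish. Otherwise choose a separating element. Lemma 3.2, the last identity and the induction hypothesis give

$$e^{\Gamma(X)}\ge e^{\Gamma(X_0)}+e^{\Gamma(X_1)}\ge|X_0|+|X_1|=|X|.$$

For Part (2), note that $u=F(\gamma)$ is uniform on $(0,1)$ and that $e^\gamma=u/(1-u)$. Hence, by Euler's beta integral and reflection formula,

$$L(\delta)=\mathbf E\,e^{\delta\gamma}=\int_0^1u^\delta(1-u)^{-\delta}\,du=\frac{\pi\delta}{\sin\pi\delta}\qquad\text{for}\quad0\le\delta<1.$$

By Jensen's inequality and independence,

$$e^{\delta\Gamma(X)}\le\mathbf E\,e^{\delta w(X)}\le\sum_{x\in X}\mathbf E\prod_{i\in x}e^{\delta\gamma_i}=|X|\,L(\delta)^k.$$

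Taking logarithms, dividing by $k$ and passing to the supremum over $\delta$, we obtain $h\bigl(k^{-1}\Gamma(X)\bigr)\le k^{-1}\ln|X|$.

It remains to check the properties of $h$. It is convex, being a supremum of affine functions. Since $L(\delta)\ge1=L(0)$, we have $0\le h(t)\le t$. Since $\ln L(\delta)=O(\delta^2)$ near $0$, we have $h(t)>0$ for $t>0$. Together with convexity and $h(0)=0$, this makes $h$ strictly increasing. Finally, dropping the factor $u^\delta$ from the integral gives $L(\delta)\le1/(1-\delta)$. The choice $\delta=1-1/t$ then yields $h(t)\ge t-1-\ln t$ for $t\ge1$. ∎

*Proof of Theorem 2.3.* Fix $a\in\mathbb R$. Apply the definition of $\mathcal M$ and Lemma 3.4 to the family of all $k$-subsets of $\{1,\dots,n\}$. We get $\ln\binom nk\le ka+nT(a,\mu)$, that is,

$$\binom nk e^{-ka}\le e^{nT(a,\mu)}\qquad\text{for}\quad k=1,\dots,n.$$

This also holds for $k=0$, because $T(a,\mu)\ge0$. Summing over $k$, we obtain

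$$(1+e^{-a})^n\le(n+1)\,e^{nT(a,\mu)}.$$

Take $n$-th roots and let $n\to\infty$. The result is

$$T(a,\mu)\ge\ln(1+e^{-a})=T(a,\mu_0)\qquad\text{for all}\quad a\in\mathbb R,$$

and Part (1) follows from Lemma 3.3.

By Part (1), any family with $k^{-1}\Gamma(X,\mu_0)\ge t$ also has $k^{-1}\Gamma(X,\mu)\ge t$. Thus $c(t,\mu)$ is an infimum over a set that contains the one defining $c(t,\mu_0)$. This proves Part (2). ∎

**(4.1) Remarks.**

(4.1.1) Conversely, if $T(a,\mu)\ge\ln(1+e^{-a})$ for all $a$, then $\mu\in\mathcal M$ by Lemma 3.3 and Theorem 2.1. So this one-dimensional condition characterizes $\mathcal M$. In other words, $\mathcal M$ consists exactly of the measures that dominate $\mu_0$ in the convex order.

(4.1.2) The upper bound is attained. If $X$ consists of all subsets of $\{1,\dots,m\}$, then $w(X)=\gamma_1^++\dots+\gamma_m^+$, and $\Gamma(X,\mu_0)=mT(0,\mu_0)=m\ln2=\ln|X|$.

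## 5. The Isoperimetric Problem

Now let $\mu$ be an arbitrary measure, and write $T(a)=T(a,\mu)$. The following is Theorem 8.1 of [BS07].

**(5.1) Theorem.** *For each $0<\alpha<\ln2$ there are numbers $0\le\beta_j\le\lambda_j$, $j=1,2$, which depend only on $\alpha$ and $\mu$, satisfy $\lambda_1+\lambda_2=1$, and have the following property.*

*Split $\{1,\dots,n\}$ into two blocks of sizes $n_j=\lambda_jn+o(n)$. Choose integers $0\le k_j\le n_j$ with $k_j=\beta_jn+o(n)$, and let $Y_n$ be the family of all subsets with exactly $k_j$ elements in the $j$-th block for $j=1,2$. Then $\ln|Y_n|=\alpha n+o(n)$, and*
$$\Gamma(Y_n)\le\Gamma(X_n)+o(n)$$
*for any families $X_n$ of subsets of $\{1,\dots,n\}$ with $\ln|X_n|=\alpha n+o(n)$.*

### (5.2) A plane curve

For $0\le p\le1$, let

$$H(p)=-p\ln p-(1-p)\ln(1-p)\qquad\text{and}\qquad\psi(p)=\inf_{a\in\mathbb R}\bigl(pa+T(a)\bigr),$$

where $0\ln0=0$. Since $T(a)\ge\max\{0,-a\}$, we have $\psi\ge0$. Letting $a\to+\infty$ and $a\to-\infty$ shows that $\psi(0)=0$ and $\psi(1)=0$, respectively. As an infimum of affine functions, $\psi$ is concave and upper semicontinuous. Hence it is continuous on $[0,1]$.

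The curve

$$K=\bigl\{(H(p),\psi(p)):\ 0\le p\le1\bigr\}$$

is therefore compact and contains the origin. Let $C$ be its convex hull, and let

$$\phi(s)=\min\{y:\ (s,y)\in C\}\qquad\text{for}\quad0\le s\le\ln2.$$

The function $\phi$ is convex, and hence continuous on $(0,\ln2)$.

**(5.3) Lemma.** *For $n\ge1$, every non-empty family $X$ of subsets of $\{1,\dots,n\}$ satisfies*
$$\Gamma(X)\ge n\,\phi\bigl(n^{-1}\ln|X|\bigr).$$

*Proof.* We show by induction on $n\ge0$ that the dilate $nC$ contains a point $(\ln|X|,y)$ with $y\le\Gamma(X)$. If $|X|=1$, which includes the case $n=0$, we take the origin.

Otherwise choose a separating element, and put $p=|X_1|/|X|$ and $a=\Gamma(X_0)-\Gamma(X_1)$. Then

$$\ln|X|=(1-p)\ln|X_0|+p\ln|X_1|+H(p).$$

By Lemma 3.2, formula (3.1.1) and the inequality $T(a)\ge\psi(p)-pa$,

$$\Gamma(X)\ge\Gamma(X_0)+T(a)\ge(1-p)\Gamma(X_0)+p\,\Gamma(X_1)+\psi(p).$$

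Let $z_0,z_1\in(n-1)C$ be the points that the induction hypothesis supplies for $X_0$ and $X_1$. Then

$$(1-p)z_0+pz_1+\bigl(H(p),\psi(p)\bigr)$$

lies in $(n-1)C+C=nC$ and has the required coordinates. ∎

*Proof of Theorem 5.1.* The point $(\alpha,\phi(\alpha))$ is on the boundary of $C$ in the plane, so it lies on a supporting line $\ell$. The set $C\cap\ell$ is the convex hull of the compact set $K\cap\ell$, so it is a segment, possibly a single point, with endpoints in $K$. Therefore

$$\alpha=\lambda_1H(p_1)+\lambda_2H(p_2)\qquad\text{and}\qquad\phi(\alpha)=\lambda_1\psi(p_1)+\lambda_2\psi(p_2)$$

for some $p_1,p_2\in[0,1]$ and some $\lambda_1,\lambda_2\ge0$ with sum $1$. Put $\beta_j=\lambda_jp_j$.

If $\lambda_j>0$, then $k_j/n_j\to p_j$. If $\lambda_j=0$, the $j$-th block contributes $o(n)$ to the sums below, because $H$ and $\psi$ are bounded. Empty blocks are omitted. By Stirling's formula,

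$$\ln|Y_n|=\sum_j n_jH(k_j/n_j)+O(\ln n)=\alpha n+o(n).$$

The maximum weight in $Y_n$ is the sum of the maxima over the two blocks. Applying Lemma 3.4 to each block and taking the infimum over $a$, we get

$$\Gamma(Y_n)\le\sum_jn_j\psi(k_j/n_j)=n\phi(\alpha)+o(n).$$

On the other hand, Lemma 5.3 and the continuity of $\phi$ at $\alpha$ give $\Gamma(X_n)\ge n\phi(\alpha)+o(n)$. ∎
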